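\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}

\def\Am{{\mathbb A}}\def\Cm{{\mathbb C}}\def\Fm{{\mathbb F}}
\def\Qm{{\mathbb Q}}\def\Tm{{\mathbb T}}\def\Zm{{\mathbb Z}}
\def\GC{{\mathcal G}}\def\IC{{\mathcal I}}\def\LC{{\mathcal L}}
\def\OC{{\mathcal O}}\def\XC{{\mathcal X}}\def\YC{{\mathcal Y}}
\def\mm{{\mathfrak m}}\def\SF{{\mathfrak S}}\def\HB{{\mathbf H}}
\DeclareMathOperator{\speh}{Speh}
\DeclareMathOperator{\st}{St}
\DeclareMathOperator{\spl}{Spl}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\def\Iw{{\mathrm{Iw}}}
\def\nr{{\mathrm{nr}}}
\def\rem{\smallskip\noindent\textit{Remark:~}}

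\begin{document}

\title[The degrees of torsion cohomology classes]{The degrees of torsion cohomology classes for KHT Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi$ be a non tempered automorphic representation, of degeneracy depth $s$, which contributes to the cohomology of a Kottwitz--Harris--Taylor Shimura variety of dimension $d-1$ over a CM field $F^+E$. Keeping the weight and the level at $l$ fixed, we construct torsion classes congruent to $\Pi$, of arbitrarily large $l$-power order, in every degree from $d-s+2$ to $d+s-3$. The classes and their levels are explicit, and nothing is assumed about $l$ or the local components of $\Pi$. If $\Pi$ is not a character, $l$ splits in $E$ and $F^+\neq\Qm$, we also obtain the degrees $d-s+1$ and $d+s-2$. For all but finitely many $l$, no other degree carries torsion congruent to $\Pi$.
\end{abstract}

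\maketitle
\tableofcontents

\section{Introduction}

Congruences between tempered and non tempered automorphic representations are a basic tool for constructing elements of Selmer groups, the model being Ribet's converse to Herbrand's theorem. For the Shimura varieties $X_I$ of Kottwitz--Harris--Taylor (KHT) type, Boyer \cite{boyer-mrl} obtains automorphic congruences from torsion classes in the cohomology of the integral $l$-adic local system $V_\xi$ of weight $\xi$. The weight and the level at $l$ govern the local condition at $l$ in the Selmer group, so one wants to create torsion while leaving both unchanged.

There is no torsion after localisation at a generic maximal ideal of the Hecke algebra \cite{boyer-imj,c-s}. In the other direction, torsion appears when the level at $l$ is deep enough \cite{boyer-stabilization}. The problem with fixed level at $l$ is taken up by Boyer in \cite[\S 3.3]{boyer}. Let $d-1$ be the dimension of $X_I$, let $\Pi$ be a cohomological representation of degeneracy depth $s\geq 2$, and let $\mm$ be its maximal ideal. His main statement is that $H^d(X_I,V_\xi)_\mm$ has non zero torsion, under a local hypothesis: at some place, $\Pi_v\simeq\speh_s(\pi_v)$ where $\pi_v$ has supercuspidal reduction $\varrho$, and $s=m(\varrho)l^u$ in his notation. For the trivial representation this holds when $q_v$ has order $d$ modulo $l$. The statement needs some care: the level must be allowed to shrink away from $l$, and $d=2$ must be excluded (see the remark ending \S\ref{para-main}). We do not use it.

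Our aim is to remove the local hypothesis, to obtain torsion of any order, and to find all the degrees in which it occurs. The notation is recalled in \S\ref{para-geo} and \S\ref{para-zero}. In particular $F=F^+E$ is the CM field, $\rho_\Pi$ is the Galois representation of dimension $d/s$ attached to $\Pi$, and $I(v,k)\subset I$ is the level which is parahoric of type $(1^k,d-k)$ at $v$ and agrees with $I$ elsewhere.

\begin{thm*}
Let $\Pi$ be a $\xi$-cohomological automorphic representation of degeneracy depth $s\geq2$ with $(\Pi^\infty)^I\neq0$. Let $l$ be any prime and $N\geq1$.
\begin{enumerate}[\rm(i)]
\item Let $v\in\spl(I)$ be any place with $q_v\equiv1\bmod l^N$. For every $j$ with
$$d-s+2\leq j\leq d+s-3,$$
one of the two groups $H^j(X_{I(v,k)},V_\xi)_\mm$, $k=1,2$, contains an element of order $l^N$.
\item Suppose that $s<d$ and that one of the following holds:
\begin{enumerate}[\rm(a)]
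\item $l$ splits in $E$ and $F^+\neq\Qm$;
\item the image of $\rho_\Pi$ contains a scalar multiple of a transvection.
\end{enumerate}
Then for each $j\in\{d-s+1,\ d+s-2\}$ there is a level $J\subset I$ with $J_l=I_l$ such that $H^j(X_J,V_\xi)_\mm$ contains an element of order $l^N$.
\item If $l$ lies outside a finite set depending only on $\Pi$, then $H^j(X_J,V_\xi)_\mm$ is torsion free for every level $J\subset I$ and every $j\notin[d-s+1,\ d+s-2]$.
\end{enumerate}
\end{thm*}

Part (iii) follows quickly from a vanishing theorem of Boyer, and shows that the range given by (i) and (ii) is optimal. If $s=d$, then $\Pi$ is a character and $V_\xi$ is geometrically constant. Torsion can then only occur in degrees $2,\dots,2d-3$, so (i) alone is a complete answer. The degree $d$ of \cite{boyer} is covered by (i) when $s\geq3$, and by (ii) when $s=2<d$. We expect (ii) to hold without (a) or (b), but we do not prove this.

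The proof has three steps.
\begin{itemize}
\item At level $I(v,k)$ there are classes $\theta_1,\dots,\theta_k$ of degree one modulo $l^N$, analogous to Mazur's Shimura covering \cite{mazur}. The iterated residue of $\theta_1\cup\dots\cup\theta_k\cup x$ along the Newton strata is the restriction of $x$. Below the middle degree, the hard Lefschetz theorem forces this residue to vanish on classes of characteristic zero. So the Bockstein of the cup product is non zero, which gives (i).
\item In the lowest degree $d-s$, a residue computation along the special fibre produces first order deformations of the classes of $\Pi$ with a known action of inertia. If the torsion in degree $d-s+1$ were bounded, they would obey the relations satisfied by Speh representations. This fails when Frobenius is close to an element with a Jordan block of size two, and (b) supplies such an element.
\item A level raising argument on a definite unitary group, with no hypothesis on the residual representation, reduces case (a) to case (b).
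\end{itemize}

Several ingredients come from earlier work. Abelian congruence covers were used to produce torsion in $H^2$ of Shimura surfaces by Suh \cite{suh}; see also the introduction of \cite{boyer-imj}. The weak Lefschetz theorem along the Newton strata rests on Ito's Hasse invariants \cite{ito} and is the main tool of \cite{boyer-imj}. The second step uses Venkatesh's derived Hecke operators and the degeneration of the Iwahori--Hecke algebra at $q\equiv1$ \cite{venkatesh}. Its residue computation is in the spirit of Flach \cite{flach}, and its passage to the limit is a simple form of the ultrapatching of \cite{scholze}. The third step combines strong approximation, as in \cite{taylor89,sorensen}, with the comparison of unipotent and tame ramification of \cite{taylor08}.

\section{Cohomology of the Newton strata}

\subsection{KHT Shimura varieties}\label{para-geo}

We work in the setting of \cite{h-t}. The field $F^+$ is totally real, $E$ is imaginary quadratic, and $F=F^+E$. The algebra $B$ is a central division algebra of dimension $d^2$ over $F$, with an involution of the second kind, and at each place it is split or a division algebra. The similitude group $G/\Qm$ is quasi-split at the primes not split in $E$, and has signatures $(1,d-1),(0,d),\dots,(0,d)$. If $p=yy^c$ splits in $E$, then
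$$G(\Qm_p)\simeq\Qm_p^\times\times\prod_{v|y}(B_v^{op})^\times.$$

\begin{nota}
A \emph{level} is a compact open subgroup $I=\prod_pI_p$ of $G(\Am^\infty)$ which is sufficiently small in the sense of \cite{h-t}. The Shimura variety $X_I/F$ is smooth and projective of dimension $d-1$. We write $\IC(I)$ for the set of levels $J\subset I$ with $J_l=I_l$. We write $\spl(I)$ for the set of places of $F$ above the primes $p\neq l$ which split in $E$ and at which $I_p$ is hyperspecial.
\end{nota}

Fix an isomorphism $\overline\Qm_l\simeq\Cm$. Let $L/\Qm_l$ be a finite extension, which we enlarge when needed, with ring of integers $\OC$. An irreducible algebraic representation $\xi$ of $G$, with any $I_l$-stable lattice, gives an $\OC$-local system $V=V_\xi$. We put
$$V_L=V\otimes L,\qquad V_N=V/l^N,\qquad V_\infty=V_L/V,$$
and we write $H^i(J,\LC)$ or $H^i(X_J,\LC)$ for the cohomology of $X_J$ over $\overline F$.

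Let $S$ be a finite set of primes containing $l$ and the primes where the level is not hyperspecial. Let $\Tm^S$ be the $\OC$-algebra generated by the spherical Hecke algebras of $G(\Qm_p)$ for $p\notin S$ split in $E$. A maximal ideal $\mm$ in the support of the cohomology is determined by a Galois representation $\overline\rho_\mm$ and a Galois character \cite[Theorem 2.1]{koshikawa}. By Chebotarev's theorem, localisation at $\mm$ is therefore unchanged when $S$ is enlarged, and we enlarge $S$ without comment.

Now let $v\in\spl(I)$, with uniformizer $\varpi$ and residue field $\Fm_q$, $q=q_v$. Let $\XC$ be the smooth projective model of $X_I$ over $\OC_v^\nr$. Then $H^i(\XC,V_N)=H^i(I,V_N)$, and this is also the cohomology of the special fibre. The model carries a Barsotti--Tate $\OC_v$-module $\GC$ of dimension one and height $d$. For $1\leq h\leq d$, let $X^{\geq h}$ (resp.\ $X^{=h}$) be the reduced locus in the special fibre where the connected part of $\GC$ has height at least $h$ (resp.\ exactly $h$). Put $X^{\geq0}=\XC$. We use the following facts, from \cite[\S II.2, \S III.4]{h-t} and \cite{ito}; see also \cite[\S1]{boyer-imj}.
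\begin{enumerate}[(G1)]
\item For $h\geq 1$, the scheme $X^{\geq h}$ is smooth and projective of pure dimension $d-h$. For $1\leq h<d$, the subscheme $X^{\geq h+1}$ is an ample divisor in $X^{\geq h}$.
\item Let $0\leq h<d$ and let $R$ be the complete local ring of $X^{\geq h}$ at a closed point of $X^{=h+1}$. On the connected part $\GC^0$ of $\GC_R$ we have $[\varpi](T)=\Phi(T^{q^h})$ with $\Phi\in R[[Y]]$. The element $t_h=\Phi'(0)$ is an equation of $X^{\geq h+1}$, and $\Phi$ is a unit times $Y^q$ modulo $t_h$.
\end{enumerate}
By (G1), $X^{=h}$ is smooth and affine, so its compactly supported cohomology vanishes in degrees less than $d-h$. Hence, for $\LC=V_N$, $V_\infty$ or $V_L$, restriction gives
\begin{equation}\label{eq-lefschetz}
H^i(I,\LC)\simeq H^i(X^{\geq h},\LC)\qquad\text{for } i<d-h.
\end{equation}

\subsection{Cohomology in characteristic zero}\label{para-zero}

Let $\Pi$ be an irreducible automorphic representation of $G(\Am)$ which is $\xi$-cohomological, normalised so that $\Pi^\infty$ occurs in the cohomology of $V_L$. We recall four facts.
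\begin{enumerate}[({A}1)]
\item $\Pi$ has a base change $(\psi,\speh_s(\pi))$. Here $\psi$ is a Hecke character of $E$, $d=sg$, and $\pi$ is a conjugate self-dual cuspidal representation of $GL_g(\Am_F)$ \cite[VI.1.1, VI.2.1]{h-t}, \cite{m-w}. The integer $s$ is the \emph{degeneracy depth}. At the primes split in $E$ the base change is the local one, through the Jacquet--Langlands correspondence where $B$ ramifies. In particular $\Pi_v\simeq\speh_s(\pi_v)$ when $B_v$ is split. If $s\geq2$, then $\pi$ is supercuspidal wherever $B$ ramifies.
\item Conversely, let $\pi'$ be conjugate self-dual and cuspidal, with the same central character and archimedean component as $\pi$, and supercuspidal wherever $B$ ramifies. Then $(\psi,\speh_s(\pi'))$ is the base change of a $\xi$-cohomological representation \cite[VI.1.1, VI.2.9]{h-t}.
\item $\Pi^\infty$ occurs exactly in the degrees $d-s,\ d-s+2,\ \dots,\ d+s-2$ \cite{clozel}, \cite[\S2]{boyer-imj}.
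\item Let $s\geq2$. A twist $\mu$ of $\pi$ is regular algebraic and conjugate self-dual. It is tempered, and it has a Galois representation $\rho_\Pi=r(\mu)$ of dimension $g$ which corresponds to $\mu_v|\det|^{(1-g)/2}$ at every finite place $v$ \cite{h-t,t-y,caraiani}. Since $\mu$ has a supercuspidal component, $\rho_\Pi$ is absolutely irreducible. By \cite{kottwitz} and purity, every irreducible Galois subquotient of the $\Pi^\infty$-isotypic cohomology is a twist of $\rho_\Pi$ or of its dual.
\end{enumerate}

\subsection{Shimura classes and their residues}\label{para-residue}

Suppose that $l^N$ divides $q-1$. We trivialise $\Zm_l(1)$ over $\OC_v^\nr$ and omit Tate twists. This gives a surjection $\Fm_q^\times=\mu_{q-1}\to\mu_{l^N}=\Zm/l^N$. An \'etale local system of $\Fm_q$-lines thus has a class in $H^1(-,\Zm/l^N)$. Residues are normalised so that the Kummer class of a local equation has residue $1$. The following lemma is a form of Igusa's theorem.

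\begin{lemma}\label{lem-igusa}
In the situation of {\rm(G2)}, the maximal \'etale quotient of $\GC^0[\varpi]$ over $R[1/t_h]$ is an $\Fm_q$-line whose class has residue $1$ along $t_h=0$.
\end{lemma}

\begin{proof}
This quotient is the kernel of $\Phi$. By Weierstrass preparation, its non zero points are the roots of a polynomial of degree $q-1$ which is Eisenstein at $t_h$. A root $Y$ is therefore a uniformizer of a totally ramified extension of degree $q-1$ of $R_{(t_h)}$. An element $\zeta\in\mu_{q-1}$ sends $Y$ to $\zeta Y$ modulo $Y^2$. So inertia acts on the line as it does on $t_h^{1/(q-1)}$.
\end{proof}

Let $1\leq k<d$. Over $F_v$, the variety $X_{I(v,k)}$ classifies flags $C_1\subset\dots\subset C_k$ of $\OC_v$-submodules of $\GC[\varpi]$, with $C_j$ of order $q^j$.

\begin{nota}
For $1\leq h\leq k$, let $\YC_h\to\XC$ classify the flags $C_h\subset\dots\subset C_k$ of $\OC_v$-submodules which are \emph{open and closed} in $\GC[\varpi]$, with $C_j$ of order $q^j$. Put $\YC_{k+1}=\XC$, and
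$$W_h=\YC_h\times_\XC X^{\geq h},\qquad \overline W_h=\YC_{h+1}\times_\XC X^{\geq h}.$$
\end{nota}

The idempotents of a finite locally free algebra are represented by an affine \'etale scheme, and the conditions defining a flag are open and closed on it. So $\YC_h$ is affine and \'etale over $\XC$. The generic fibre of $\YC_1$ is $X_{I(v,k)}$ and its special fibre is $W_1$.

At a geometric point, an open submodule of $\GC[\varpi]$ contains the connected component. Hence $\YC_h$ is empty over $X^{\geq h+1}$. Over $X^{=h}$, the \'etale map $\YC_h\to\YC_{h+1}$ is bijective on geometric points, so it is an isomorphism there. Thus, for $1\leq h\leq k$, the scheme $\overline W_h$ is smooth, $W_{h+1}$ is a smooth divisor in it, and the complement is $W_h$. For $\LC=V_N$, $V_\infty$ or $V_L$, the Gysin sequence gives residue maps
$$\partial_h:H^m(W_h,\LC)\longrightarrow H^{m-1}(W_{h+1},\LC).$$
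Since $\YC_1$ is smooth over $\OC_v^\nr$, the nearby cycles of $\LC$ are $\LC$ itself. This gives a map
$$\spe:H^m(I(v,k),\LC)\longrightarrow H^m(W_1,\LC).$$
On a class coming from $\YC_1$, it is the restriction to $W_1$. We put
$$\res=\partial_k\circ\dots\circ\partial_1\circ\spe:\ H^{i+k}(I(v,k),\LC)\longrightarrow H^i(X^{\geq k+1},\LC).$$
This map is functorial in $\LC$ and commutes with $\Tm^S$.

On $\YC_h$ the quotient $\GC[\varpi]/C_h$ is finite \'etale. Let $\theta_h\in H^1(\YC_h,\Zm/l^N)$ be the class of its determinant. We use the same letter for its pull-backs.

\begin{propo}\label{prop-residue}
\begin{enumerate}[\rm(1)]
\item For $x\in H^i(I,V_N)$ we have
$$\res(\theta_1\cup\dots\cup\theta_k\cup x)=x|_{X^{\geq k+1}}.$$
\item If $i+k\leq d-2$, then $\res$ vanishes on $H^{i+k}(I(v,k),V_L)$.
\end{enumerate}
\end{propo}

\begin{proof}
(1) The residue of $\theta_h$ along $W_{h+1}$ is locally constant, and $X^{=h+1}$ is dense in $X^{\geq h+1}$. We may therefore compute it over a ring $R$ as in (G2). Over $R[1/t_h]$, the group $\GC[\varpi]/C_h$ is an extension of a constant group by the line of Lemma \ref{lem-igusa}. So the residue is $1$, and $\partial_h(\theta_h\cup y)=y|_{W_{h+1}}$ for every class $y$ on $\overline W_h$. Apply this for $h=1,\dots,k$ to $y=\theta_{h+1}\cup\dots\cup\theta_k\cup x$, which is defined on $\YC_{h+1}$.

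(2) The image of $\partial_k$ is the kernel of the Gysin map
$$H^i(X^{\geq k+1},V_L)\longrightarrow H^{i+2}(X^{\geq k},V_L).$$
By \eqref{eq-lefschetz} the source is $H^i(X^{\geq k},V_L)$, and the map becomes the cup product with the class of the ample divisor $X^{\geq k+1}$. The sheaf $V_L$ is pure and $i<\dim X^{\geq k}$. So the map is injective by the hard Lefschetz theorem \cite[6.2.13]{deligne}.
\end{proof}

\subsection{Hecke operators and the ordinary locus}\label{para-hecke}

This subsection is only needed for part (ii) of the theorem. We take $k=1$, so that $W_1=X^{=1}$. Let
$$K=GL_d(\OC_v)\supset P\supset\Iw\supset\Iw_1,$$
where $P$ is the standard parahoric subgroup of type $(1,d-1)$, $\Iw$ is the standard Iwahori subgroup, and $\Iw_1$ is the kernel of the map
$$(\vartheta_1,\dots,\vartheta_d):\Iw\longrightarrow\Delta=(\Zm/l^N)^d$$
given by the diagonal entries. Let $\gamma_1,\dots,\gamma_d$ be the standard basis of $\Delta$. An open subgroup $J\subset K$ also denotes the level obtained from $I$ on replacing $K$ by $J$. We view $\vartheta_i$ as a class in $H^1(X_\Iw,\Zm/l^N)$. The class $\vartheta_1$ is defined on $X_P$, where it is, up to sign, the class of $C_1$.

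Let $X_J^\nr$ be the base change of $X_J$ to $F_v^\nr$, and let $\XC_J$ be the normalisation of $\XC$ in $X_J^\nr$. These are quotients of the Drinfeld level models, so $G(\Qm_p)$ acts on their tower \cite[\S III.4]{h-t}. By normality, $V_N$ is the direct image of its restriction to the generic fibre. Hence trace maps extend to the $\XC_J$, and Hecke operators act on $H^*(\XC_J,V_N)$. By Zariski's main theorem, $\YC_1$ is open in $\XC_P$.

Let $\omega_i=\diag(\varpi1_i,1_{d-i})$. On $X^{=1}$, dividing by the connected part of $\GC[\varpi]$ is the Frobenius morphism. More precisely, the latter is induced by $(z\omega_1)^{-1}$ for an element $z$ of the central factor $\Qm_p^\times$ \cite[\S IV.1]{h-t}.

For a monomial matrix $w$, put $T_w=[\Iw_1w\Iw_1]$. These operators satisfy the braid relations. For a simple transposition $w$ we have $T_w^2=q+c_wT_w$. Here $c_w\in\Zm[\Delta]$ is the sum, over $b\in\Fm_q^\times$, of the diagonal matrices with entries $b,-b^{-1}$ at the two positions exchanged by $w$ \cite{vigneras}. In particular the $T_w$ are invertible over $\OC$. Put
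$$U_i=q^{i-d}\,z\,T_{\omega_i}T_{\omega_{i-1}}^{-1}\qquad(1\leq i\leq d).$$
These are the Bernstein generators multiplied by $q^{(1-d)/2}z$. The operator $U_1$ also acts at level $P$, as $q^{1-d}z[P\omega_1P]$.

If $l^{2N}$ divides $q-1$, then $c_w\equiv0\bmod l^N$, so $w\mapsto T_w$ is multiplicative modulo $l^N$. In that case $\SF_d$ acts on $H^*(\Iw_1,V_N)$. The operators $U_i$, $\gamma_j$ commute with each other, and conjugation by $\SF_d$ permutes their indices.

Let $\phi$ be an arithmetic Frobenius element at $v$. The next lemma is the usual congruence relation.

\begin{lemma}\label{lem-congruence}
For $y\in H^m(\XC_P,V_N)$ we have $(U_1y)|_{W_1}=\phi(y|_{W_1})$.
\end{lemma}

\begin{proof}
Let $P'=P\cap\omega_1^{-1}P\omega_1$. The variety $X_{P'}$ classifies cyclic submodules $C'\subset\GC[\varpi^2]$ of order $q^2$. We have $U_1=q^{1-d}p_{2*}p_1^*$, where $p_1$ retains $C=\varpi C'$, while $p_2$ divides by $C$ and retains $C'/C$.

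Near an ordinary point, $C'/C$ is the connected part of $(\GC/C)[\varpi]$ if and only if $C'=\GC^0[\varpi^2]$. So $p_1$ identifies $p_2^{-1}(W_1)_{\mathrm{red}}$ with $W_1$, and $p_2$ becomes the Frobenius morphism $\mathrm{Fr}$. The map $p_2$ has degree $q^{d-1}$ and one point in each fibre over $W_1$. Its trace therefore restricts to $q^{d-1}(\mathrm{Fr}^*)^{-1}=q^{d-1}\phi$.
\end{proof}

Let $\kappa\in H^1(F_v^\nr,\Zm/l^N)$ be the Kummer class of $\varpi$. It splits the Gysin sequence of the special fibre:
$$H^{m+1}(X_K^\nr,V_N)=H^{m+1}(\XC,V_N)\ \oplus\ \kappa\cup H^m(\XC,V_N).$$

\begin{lemma}\label{lem-trace}
Let $x\in H^m(\XC,V_N)$ and $u\in\OC[X]$. Write
$$\tr_{P/K}\bigl(\vartheta_1\cup u(U_1)x\bigr)=b_0+\kappa\cup b_1$$
according to this decomposition. Then $b_1$ and $\pm u(\phi)x$ have the same restriction to $X^{=1}$, where the sign depends only on conventions.
\end{lemma}

\begin{proof}
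Let $\iota:X_K^\nr\to\XC$ be the inclusion and $f:X_P^\nr\to X_K^\nr$ the projection. The class $y=u(U_1)x$ lies in $H^m(\XC_P,V_N)=H^m(\XC,\iota_*f_*V_N)$. The residue $b_1|_{X^{\geq1}}$ is its image under the map of sheaves
$$\iota_*f_*V_N\xrightarrow{\ \vartheta_1\cup\ }R^1\iota_*f_*V_N\xrightarrow{\ \tr\ }R^1\iota_*V_N=V_N|_{X^{\geq1}}.$$
We compute this map on the stalk at a closed point of $X^{=1}$. Over the generic fibre of the strict henselisation, $X_P^\nr$ is the disjoint union of two pieces. The first is the section $C_1=\GC^0[\varpi]$, which corresponds to the point of $W_1$; there $\vartheta_1$ has residue $\pm1$, by Lemma \ref{lem-igusa} with $h=0$. On the second, $C_1$ injects into the constant \'etale quotient of $\GC[\varpi]$, so $\vartheta_1=0$. Over $X^{=1}$ our map is thus $\pm$ the restriction to $W_1$. We conclude by Lemma \ref{lem-congruence}.
\end{proof}

\section{Torsion with fixed level at $l$}

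We first treat the degrees below the middle: those from $d-s+2$ to $d-1$ in \S\ref{para-inner}, and the degree $d-s+1$ in \S\ref{para-extreme} and \S\ref{para-raising}. The others follow by duality in \S\ref{para-main}.

\subsection{Bocksteins of Shimura classes}\label{para-inner}

\begin{thm}\label{thm-bockstein}
Let $v\in\spl(I)$ with $q_v\equiv1\bmod l^N$. Let $i\geq0$ and $k\geq1$ with $i+k\leq d-2$. There is a $\Tm^S$-linear map
$$H^{i+k+1}(I(v,k),V)_{\mathrm{tors}}\longrightarrow H^i(I,V_\infty)$$
which, for every $x\in H^i(I,V_N)$, sends the Bockstein of $\theta_1\cup\dots\cup\theta_k\cup x$ to the image of $x$ under $l^{-N}:V_N\to V_\infty$. In particular its image contains $H^i(I,V_\infty)[l^N]$.
\end{thm}

\begin{proof}
Put $J=I(v,k)$. We have an exact sequence
$$H^{i+k}(J,V_L)\longrightarrow H^{i+k}(J,V_\infty)\longrightarrow H^{i+k+1}(J,V)_{\mathrm{tors}}\longrightarrow0.$$
By Proposition \ref{prop-residue}(2), the map $\res$ on the middle term factors through the last term. By \eqref{eq-lefschetz}, its target is $H^i(I,V_\infty)$. The formula is Proposition \ref{prop-residue}(1). Finally $H^i(I,V_N)$ surjects onto $H^i(I,V_\infty)[l^N]$.
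\end{proof}

\rem No automorphic input has been used. The theorem can be localised at any maximal ideal, and it also propagates torsion from lower to higher degrees.

\subsection{The lowest degree}\label{para-extreme}

\begin{propo}\label{prop-extreme}
Let $\Pi$ be $\xi$-cohomological of depth $s$, with $2\leq s<d$ and $(\Pi^\infty)^I\neq0$. Suppose that the image of $\rho_\Pi$ contains a scalar multiple of a transvection. Then the torsion of $H^{d-s+1}(J,V)_\mm$ has unbounded exponent as $J$ runs through $\IC(I)$.
\end{propo}

Put $a=d-s$ and $g=d/s$. Let $\rho$ be an irreducible subrepresentation, under $G_F=\mathrm{Gal}(\overline F/F)$, of the $\Pi^\infty$-isotypic part of $H^a(I,V_L)$. By (A3) and (A4) it exists, it is absolutely irreducible of dimension $g$, and its image contains a scalar multiple of a transvection.

\begin{lemma}\label{lem-sigma}
There is an element $\sigma$ in the closure of $[G_F,G_F]$ whose minimal polynomial on $\rho$ has degree $g$ and is of the form $f=(X-\alpha)^2Q$ with $Q(\alpha)\neq0$.
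\end{lemma}

\begin{proof}
The $\Qm_l$-Lie algebra of $\rho(G_F)$ acts semisimply. So it is the sum of a semisimple algebra $\mathfrak s$ and of a centre consisting of semisimple elements. Take the logarithm of a power of the given element, and then its nilpotent part. This gives a nilpotent element $n\in\mathfrak s$ of rank one.

Let $\overline{\mathfrak s}$ be the span of $\mathfrak s$ in $\mathfrak{gl}_g(\overline\Qm_l)$. Its isotypic components $M_i$ are permuted transitively by $G_F$. As $n$ has rank one, it acts non trivially on only one of them, and that one is irreducible. So each $M_i$ is irreducible and supports a conjugate of $n$. An irreducible semisimple Lie algebra normalised by a transvection is $\mathfrak{sl}$ or $\mathfrak{sp}$ \cite[Theorem 1.4]{katz}. These algebras are simple, so $\overline{\mathfrak s}=\prod_i\mathfrak s_i$ with $\mathfrak s_i=\mathfrak{sl}(M_i)$ or $\mathfrak{sp}(M_i)$.

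The element $n$ is a long root vector in one factor. A general element of the corresponding Cartan subalgebra killed by this root commutes with $n$ and has $g-1$ distinct eigenvalues. The centraliser of $n$ in $\mathfrak s$ is Zariski dense in its centraliser in $\overline{\mathfrak s}$, because $\overline{\mathfrak s}$ is a direct factor of $\mathfrak s\otimes\overline\Qm_l$. It therefore contains an element with $g-1$ distinct eigenvalues, and also the semisimple part $y$ of that element. For large $m$, the matrix $\exp(l^m(y+n))$ has the required minimal polynomial. It lies in the closed commutator subgroup of $\rho(G_F)$, whose Lie algebra contains $\mathfrak s$.
\end{proof}

\emph{Until the end of this subsection we assume, for a contradiction, that $l^c$ kills the torsion of $H^{a+1}(J,V)_\mm$ for all $J\in\IC(I)$.} For $i<a$, apply Theorem \ref{thm-bockstein} at level $J$, with $k=a-i$ and with every $N$. This shows that $l^c$ kills $H^i(J,V_\infty)_\mm$. Hence the following hold for all $J\in\IC(I)$ and all $N$.
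\begin{enumerate}[(B1)]
\item $l^{2c}$ kills $H^i(J,V_N)_\mm$ for $i<a$.
\item $l^c$ kills the kernel of $H^a(J,V)_\mm\to H^a(J,V_L)_\mm$ and the cokernel of $H^a(J,V)_\mm\to H^a(J,V_N)_\mm$.
\item Every representation contributing to $H^a(J,V_L)_\mm$ has depth exactly $s$, by (A3).
\end{enumerate}

Choose a torsion free submodule $\rho^\circ\subset H^a(I,V)_\mm$, stable under $G_F$ and $\Tm^S$, which is a lattice in $\rho$. The Hecke eigenvalues determine the depth, so by (A3) those of $\Pi$ do not occur in $H^{a+1}(I,V_L)$. We can therefore fix $\mathsf t\in\Tm^S$ which has a non zero eigenvalue on $\Pi$ and kills $H^{a+1}(I,V_N)$ for all $N$.

The cyclotomic character is trivial on $\sigma$. For each $N$, Chebotarev's theorem gives a place $v=v_N\in\spl(I)$, above a prime not involved in $\mathsf t$, and a Frobenius element $\phi$ at $v$, such that
$$q\equiv1\bmod l^{2N},\qquad\phi=\sigma\ \text{ on }\rho^\circ/l^N.$$
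Choose $\tau$ in the inertia group at $v$ with $\kappa(\tau)=1$. We use the notation of \S\ref{para-hecke} at $v_N$ and drop the index $N$.

The functor $(M_N)_N\mapsto(\prod_NM_N)[1/l]$ is exact, and it kills the sequences of bounded exponent. For a sequence $J$ of open subgroups of $K$, put
$$\HB(J)=\Bigl(\prod_NH^a(J,V_N)_\mm\Bigr)[1/l],\qquad\HB=\HB(\Iw_1).$$
The $L$-vector space $\HB$ carries actions of $\SF_d$, of the $U_i$ and of the $\gamma_i$. These commute with $\tau$ and with the diagonal action of $G_F$. The diagonal map embeds $\rho$ in $\HB(K)$. Let $\SF_{d-1}\subset\SF_d$ be the stabiliser of $1$.

\begin{lemma}\label{lem-limit}
\begin{enumerate}[\rm(1)]
\item Let $\Delta'\subset\Delta$ be generated by given monomials in the $\gamma_i$. Then $\HB(\Iw_1\Delta')$ is the subspace of $\HB$ fixed by these monomials. Moreover $\HB(P)=\HB(\Iw)^{\SF_{d-1}}$ and $\HB(K)=\HB(\Iw)^{\SF_d}$.
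\item Restriction to $X^{=1}$ is injective on $\HB(K)$.
\item $\tau$ acts trivially on $\HB(P)$.
\item If $y\in\HB$ is fixed by $\gamma_1$, by $\gamma_1\cdots\gamma_d$ and by all $\gamma_j$ with $j>2s$, then $\gamma_2^sy=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion follows from (B1) and the Hochschild--Serre spectral sequence. For the second, the two composites of pull-back and trace between the levels $P$ and $\Iw$ are $\sum_{w\in\SF_{d-1}}T_w$ and $[P:\Iw]\equiv(d-1)!$. The same argument works for $K$.

(2) For each $N$, the Gysin sequence shows that the kernel is a quotient of $H^{a-2}(X^{\geq2},V_N)_\mm$. Use \eqref{eq-lefschetz} and (B1).

For (3) and (4), by (1) and (B2) it is enough to prove the corresponding identity on $H^a(J,V_L)_\mm$. Let $\Pi'$ contribute to this space. By (B3) we have $\Pi'_v=\speh_s(\pi'_v)$.

(3) If $\Pi'_v$ has a non zero $P$-fixed vector, it is the Langlands quotient of a product of Steinberg representations $\st_{k_i}(\chi_i)$ with $\chi_i$ unramified. By Mackey's formula, at most one $k_i$ exceeds $1$. But each value of $k_i$ occurs a multiple of $s\geq2$ times. So all $k_i$ equal $1$, and $\Pi'_v$ is unramified. The Galois multiplicity space of $\Pi'^\infty$ then occurs at level $K$, where the variety has good reduction.

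(4) A character $(\chi_1,\dots,\chi_d)$ of $\Delta$ occurring in $(\Pi'_v)^{\Iw_1}$ is the restriction to $\OC_v^\times$ of the cuspidal support of $\Pi'_v$. So each $\chi_i$ is repeated a multiple of $s$ times. Suppose that $\chi_1=1$ and that $\chi_j=1$ for $j>2s$. Then either all $\chi_i$ are trivial, or exactly $s$ of them are non trivial and these are equal. If moreover $\prod_i\chi_i=1$, we get $\chi_2^s=1$.
\end{proof}

\begin{lemma}\label{lem-relations}
For $x\in\rho$ we have $f(U_i)x=0$ for all $i$, and $\prod_i(X-U_i)\,x=f(X)^sx$.
\end{lemma}

\begin{proof}
The representation $\Pi_v$ is induced from an unramified character of $GL_s(F_v)^g$. So $\Pi_v^P$ has dimension $g$. Let $f_N=\prod_j(X-\beta_j)\in\OC[X]$ be the characteristic polynomial of $U_1$ on it. Symmetric polynomials in the $U_i$ act on $\Pi_v^\Iw$ through the Satake parameters, which in our normalisation are the $q^{-m}\beta_j$ with $0\leq m<s$. By (B2), and since $q\equiv1$, the identities
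$$f_N(U_1)x=0,\qquad\prod_i(X-U_i)\,x=f_N(X)^sx$$
hold for $x\in\rho^\circ$ in cohomology modulo $l^N$, after multiplication by $l^c$.

Apply $\spe$ to the first identity. By Lemma \ref{lem-congruence} and Lemma \ref{lem-limit}(2), $f_N(\sigma)$ vanishes on $\rho^\circ/l^{N-c'}$ with $c'$ independent of $N$. Now $f(\sigma)=0$, the polynomial $f_N-f$ has degree less than $g$, and $1,\sigma,\dots,\sigma^{g-1}$ are linearly independent on $\rho$. Hence $f_N\equiv f\bmod l^{N-c''}$ with $c''$ independent of $N$. So we may replace $f_N$ by $f$ in $\HB$. Conjugation by $\SF_d$ gives $f(U_i)x=0$ for all $i$.
\end{proof}

We now construct the first order deformations mentioned in the introduction.

\begin{lemma}\label{lem-deformation}
Let $u\in L[X]$ and $x\in\rho$. There is an $\SF_d$-invariant element $\widetilde x\in\HB$ such that
$$(\gamma_i-1)\widetilde x=u(U_i)x\quad(1\leq i\leq d),\qquad(\tau-1)\widetilde x=\pm u(\sigma)x.$$
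\end{lemma}

\begin{proof}
We may assume that $u\in\OC[X]$ and $x\in\rho^\circ$. For each $N$, put $y=u(U_1)x$, and write $b=\tr_{P/K}(\vartheta_1\cup y)=b_0+\kappa\cup b_1$ as in Lemma \ref{lem-trace}. The Hecke operators prime to $v$ act on $b_0$ and $b_1$ as they do on $x$. So the eigenvalue of $\mathsf t$ on $\Pi$ kills $b_0$. By Lemma \ref{lem-trace} and Lemma \ref{lem-limit}(2), a power of $l$ independent of $N$ kills $b_1\mp u(\sigma)x$.

Let $w_i$ be the shortest permutation with $w_i(1)=i$. The $w_i$ represent $\Iw\backslash K/P$. By Mackey's formula and the projection formula, the pull-back of $b$ to $X_\Iw^\nr$ is $\sum_i\vartheta_i\cup T_{w_i}y$. Hence, for some $\lambda\neq0$ in $\OC$ independent of $N$,
$$\lambda\Bigl(\sum_i\vartheta_i\cup T_{w_i}y\ \mp\ \kappa\cup u(\sigma)x\Bigr)=0\quad\text{in }H^{a+1}(X_\Iw^\nr,V_N).$$

The cover of $X_\Iw^\nr$ given by $X_{\Iw_1}$ over $\overline F_v$ is Galois, with group $\Gamma=\Delta\times\mathrm{Gal}(\overline F_v/F_v^\nr)$. The classes $\vartheta_i$ and $\kappa$ come from characters of $\Gamma$, and $T_{w_i}y$ pulls back to $u(U_i)x$. In the Hochschild--Serre spectral sequence of this cover, no differential arrives at $E_r^{1,a}$ for $r\geq 2$, so $E_\infty^{1,a}\subset E_2^{1,a}$. It follows that the cocycle
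$$\Gamma\longrightarrow H^a(\Iw_1,V_N)_\mm,\qquad\gamma\longmapsto\lambda\Bigl(\sum_i\vartheta_i(\gamma)\,u(U_i)x\mp\kappa(\gamma)\,u(\sigma)x\Bigr)$$
is the coboundary of an element $\widetilde x_N$. Then $\lambda^{-1}(\widetilde x_N)_N$ satisfies the required equations. So do its translates under $\SF_d$, and we take their average.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-extreme}]
Choose $e\in L[X]$ with $e\equiv1\bmod(X-\alpha)^2$ and $e\equiv0\bmod Q$, and put $u=(X-\alpha)e$. Then $u(\sigma)\neq0$ on $\rho$. Put $u_i=u(U_i)$ and $e_i=e(U_i)$. By Lemma \ref{lem-relations}, the relations
$$e_i^2=e_i,\qquad e_iu_i=u_i,\qquad u_i^2=0,\qquad\sum_ie_i=2s,\qquad\sum_iu_i=0$$
hold on $L[U_1,\dots,U_d]\,\rho\subset\HB(\Iw)$. For $x\in\rho$, let $\widetilde x$ be given by Lemma \ref{lem-deformation} for this $u$. We use Lemma \ref{lem-limit} three times.

\emph{First, $u_1\rho\neq0$.} Otherwise $u_i\rho=0$ for all $i$, so $\widetilde x\in\HB(K)$. Then $\tau$ fixes $\widetilde x$, and $u(\sigma)x=0$ for all $x$, which is false. Since $u_1$ commutes with $G_F$ and $\rho$ is irreducible, $u_1$ is injective on $\rho$.

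\emph{Next, $u_1u_2\rho\neq0$.} Otherwise $u_1u_i\rho=0$ for all $i$. Then $u_1\widetilde x$ is fixed by $\Delta$ and by $\SF_{d-1}$, so it lies in $\HB(P)$ and is fixed by $\tau$. This gives $u_1u(\sigma)x=0$ for all $x$, contradicting the injectivity of $u_1$.

\emph{Finally,} for $A\subset\{1,\dots,d\}$ put $e_A=\prod_{i\in A}e_i\prod_{i\notin A}(1-e_i)$. On $\rho$, the $e_A$ with $|A|=2s$ add up to $1$. So $e_Au_1u_2x\neq0$ for some such $A$ and some $x\in\rho$. Necessarily $1,2\in A$, and after a permutation we may assume that $A=\{1,\dots,2s\}$. Put $y=e_Au_1\widetilde x$. The elements
$$(\gamma_i-1)y=e_Au_1u_ix$$
are fixed by $\Delta$. They vanish for $i=1$ and for $i>2s$, and their sum is zero. So $y$ satisfies the hypotheses of Lemma \ref{lem-limit}(4), and
$$0=(\gamma_2^s-1)y=s\,e_Au_1u_2x.$$
This is a contradiction.
\end{proof}

\subsection{Level raising}\label{para-raising}

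\begin{propo}\label{prop-raising}
Suppose that $l$ splits in $E$ and that $F^+\neq\Qm$. Let $\Pi$ be $\xi$-cohomological of depth $s$, with $2\leq s<d$ and $\Pi_l^{I_l}\neq0$. There is a $\xi$-cohomological representation $\Pi'$ of depth $s$, with the same maximal ideal $\mm$ and with $(\Pi'_l)^{I_l}\neq0$, such that the image of $\rho_{\Pi'}$ contains a transvection.
\end{propo}

The level at $l$ will be controlled by the following local lemma.

\begin{lemma}\label{lem-centre}
Let $\pi_x$ be an irreducible tempered representation of $GL_g(F_x)$. There is an element of the Bernstein centre, non zero on $\pi_x$, with the following property. If it is non zero on an irreducible tempered representation $\pi'_x$, then $\speh_s(\pi_x)$ embeds in $\speh_s(\pi'_x)$ after restriction to any compact open subgroup.
\end{lemma}

\begin{proof}
Write $\pi'_x=\delta_1\times\dots\times\delta_r$ with $\delta_i$ square integrable. As the $\chi_i$ run through the unramified characters, the cuspidal supports of $\delta_1\chi_1\times\dots\times\delta_r\chi_r$ form a closed subset of the Bernstein variety. Only finitely many such subsets lie in the component of $\pi_x$. Choose an element supported on this component, non zero on $\pi_x$, and vanishing on those subsets which do not contain the support of $\pi_x$. If it is non zero on $\pi'_x$, then $\pi_x$ has the same cuspidal support as some $\delta_1\chi_1\times\dots\times\delta_r\chi_r$.

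Let $\delta$ be tempered or essentially square integrable. By \cite{tadic}, the Zelevinsky multisegment of $\speh_s(\delta)$ consists of the segments of length $s$ centred at the members of the cuspidal support of $\delta$. So the multisegment of $\speh_s(\pi_x)$ is the sum of those of the $\speh_s(\delta_i\chi_i)$. By \cite[Proposition 8.4]{zelevinsky}, $\speh_s(\pi_x)$ is a subquotient of the product of the $\speh_s(\delta_i)\chi_i$. The restriction of this product to a compact open subgroup does not depend on the $\chi_i$. For $\chi_i=1$ the product is $\speh_s(\pi'_x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-raising}]
Let $\pi$ and $\mu=\pi\otimes\chi$ be as in (A1) and (A4). Here $g\geq2$.

\emph{Step 1: a definite unitary group.} There is a unitary group $G'/F^+$ in $g$ variables, relative to $F$, which is compact at infinity and quasi-split at all finite places with at most one exception. The exception, if parity requires one, is chosen below a place where $B$ ramifies, and there $G'$ is the unit group of a division algebra.

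We use the following results: \cite[Corollaire 5.3, Th\'eor\`eme 5.4]{labesse} if there is no exception, which is where $F^+\neq\Qm$ is needed, and \cite[\S3.3]{c-h-t} otherwise. The representation $\mu$ descends to $G'$. Every automorphic representation of $G'$ has an isobaric conjugate self-dual base change $\mu'$, compatible with it at infinity and at all split places. There is a semisimple Galois representation $r(\mu')$ which, up to semisimplification, corresponds to $\mu'_v|\det|^{(1-g)/2}$ at the places $v\nmid l$ where $G'$ is split.

Fix a level $K'$ for $G'$, small enough that all stabilisers are trivial and that a descent of $\mu$ has a fixed vector. For $K''\subset K'$, let $A(K'')$ be the $\OC$-module of algebraic automorphic forms of level $K''$ and of the weight of $\mu$, localised at the maximal ideal of $\mu$. Fix $\varphi\neq0$ in $A(K')$ belonging to this descent.

Let $Z$ be the product of the following operators:
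\begin{itemize}
\item a combination of central elements which projects, at level $K'$, onto the central character of $\varphi$;
\item the Bernstein projectors onto the components of $\varphi$, at the places where $B$ ramifies;
\item the elements of Lemma \ref{lem-centre}, twisted by $\chi$, at the other places above $l$.
\end{itemize}
It acts by a scalar on each automorphic representation, and $Z\varphi\neq0$. After multiplication by a fixed power of $l$, it preserves all the modules $A(K'')$ used below.

\emph{Step 2: a sufficient condition.} Given $N$, choose a split place $v$, away from all the data above, with a geometric Frobenius element $\phi$ such that
$$q_v\equiv1\bmod l^N,\qquad r(\mu)(\phi)\equiv1\bmod l^N.$$
Let $K_0\subset K'$ be parahoric of type $(1,g-1)$ at $v$. Let $K_1$ be the kernel of the map $K_0\to\Zm/l^N=\langle\gamma\rangle$ given by the first diagonal entry. Let $\tau$ be an element of inertia corresponding to $\gamma$, and put $A_i=A(K_i)$.

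Suppose that $Z$ is non zero on a representation contributing to $A_0$ whose base change $\mu'$ satisfies $r(\mu')(\tau)\neq1$. Then $\mu'$ has the central character of $\mu$, and it is an unramified twist of $\mu$ wherever $B$ ramifies. In particular it is cuspidal, and so $\mu'_\infty\simeq\mu_\infty$. The generic representation $\mu'_v$ is ramified and has a $K_0$-fixed vector. So it is a product of one twist of $\st_2$ and of unramified characters, and $r(\mu')(\tau)$ is a transvection \cite{t-y}. Applying (A2) to $\pi'=\mu'\otimes\chi^{-1}$ gives a representation $\Pi'$ with maximal ideal $\mm$. Since $l$ splits in $E$, the choice of $Z$ shows that $\Pi_l|_{I_l}$ embeds in $\Pi'_l|_{I_l}$. So $\Pi'$ is as required.

We now assume that no such $\mu'$ exists, for any $N$, and we derive a contradiction.

\emph{Step 3: the operator $U$ fixes $\varphi$ modulo a large power of $l$.} The module $A_1$ is free over $\OC[\langle\gamma\rangle]$, so the norm identifies $A_1/(\gamma-1)A_1$ with $A_0$. The traces of the $r(\mu')$ define a linear map $\Theta:\OC[G_F]\to\mathrm{End}(A_1)$; its values are Hecke operators, by Chebotarev's theorem. Let $\varpi$ be the uniformizer corresponding to $\phi$, let $\omega=\diag(\varpi,1,\dots,1)$, and put $U=[K_1\omega K_1]$. Then
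\begin{equation}\label{eq-local-global}
\Theta\bigl((\phi-1)(\tau-1)\bigr)=(U-1)(\gamma-1).
\end{equation}
Indeed, on an eigenspace where $\gamma=1$, the semisimplified local Galois representation is unramified, and both sides vanish. Where $\gamma\neq1$, it is a sum of characters of which exactly one is ramified, and $U$, $\gamma$ act by the values of that character on $\phi$, $\tau$.

Choose $\sigma_1,\dots,\sigma_{g^2}\in G_F$, independently of $N$, whose images under $r(\mu)$ form a basis of the matrix algebra. The operator $D=\det(\Theta(\sigma_i\sigma_j))$ has a non zero eigenvalue on $\varphi$. A Gram determinant of size $g^2+1$ for the trace form on $g\times g$ matrices is zero. Expanding it and using \eqref{eq-local-global}, we get
$$D\,(U-1)(\gamma-1)=\sum_{i,j}D_{ij}\,\Theta\bigl(\sigma_i(\tau-1)\bigr)\,\Theta\bigl((\phi-1)\sigma_j\bigr),$$
where the $D_{ij}$ are the cofactors of $D$.

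Multiply this identity by $Z$ and apply it to an element $\widetilde\varphi\in A_1$ of norm $\varphi$. By the choice of $v$,
$$\Theta\bigl((\phi-1)\sigma_j\bigr)\widetilde\varphi\in(\gamma-1)A_1+l^NA_1.$$
By our assumption, $Z\,\Theta(\sigma_i(\tau-1))$ kills $A_0$, so it maps $A_1$ into $(\gamma-1)A_1$. As $l^N(\gamma-1)$ is a multiple of $(\gamma-1)^2$, we obtain
$$(\gamma-1)\,ZD(U-1)\widetilde\varphi\in(\gamma-1)^2A_1.$$
Thus $ZD(U-1)\widetilde\varphi\in(\gamma-1)A_1+A_0$. Taking norms gives $(U-1)ZD\varphi\in l^NA_0$. Hence $U\varphi\equiv\varphi\bmod l^{N-c}$, with $c$ independent of $N$.

\emph{Step 4: conclusion.} The form $\omega^{-1}\varphi$ lies in $A_0$ and satisfies $U(\omega^{-1}\varphi)=q_v^{g-1}\varphi$. Since $U$ is invertible on $A_0$, we get $\omega^{-1}\varphi\equiv\varphi\bmod l^{N-c}$. So $\varphi$ modulo $l^{N-c}$ is invariant under $GL_g(F_v)$. By strong approximation it is invariant under $G'^{\mathrm{der}}(\Am_{F^+}^{\infty,l})$. As $N$ is arbitrary, $\varphi$ itself is invariant under this group. This is impossible, because the local components of $\mu$ are generic and $g\geq2$.
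\end{proof}

\subsection{Main result}\label{para-main}

We now prove the theorem of the introduction. By Poincar\'e duality, the torsion of $H^j(J,V)_\mm$ is dual to that of $H^{2d-1-j}(J,V^\vee)_{\mm^\vee}$, where $\mm^\vee$ is the maximal ideal of $\Pi^\vee$. The hypotheses are preserved when $\Pi$ is replaced by $\Pi^\vee$, and the three ranges of degrees are stable under $j\mapsto2d-1-j$. We may therefore assume that $j\leq d-1$.

\begin{proof}[Proof of {\rm(i)}]
Take $k=1$ if $j\equiv d-s\bmod2$, and $k=2$ otherwise. Then $i=j-k-1$ satisfies $i\geq d-s$, $i\equiv d-s\bmod2$ and $i+k\leq d-2$. By (A3), the module $H^i(I,V_\infty)_\mm$ contains a copy of $L/\OC$. By Theorem \ref{thm-bockstein}, a quotient of the torsion of $H^j(I(v,k),V)_\mm$ contains an element of order $l^N$. Hence so does the torsion itself.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Here $j=d-s+1$. Under (b), this is Proposition \ref{prop-extreme}. Under (a), let $\Pi'$ be given by Proposition \ref{prop-raising}. It has a non zero vector fixed by some $I'\in\IC(I)$, and we apply Proposition \ref{prop-extreme} to $\Pi'$ and $I'$.
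\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
We use Boyer's vanishing theorem \cite{boyer-imj}, in the form of \cite[Theorem 1.3]{koshikawa}. It says that if $H^i(J,\overline\Fm_l)_\mm\neq0$ with $i\leq d-1$, then for every $w\in\spl(J)$ the eigenvalues of $\overline\rho_\mm(\mathrm{Frob}_w)$ contain, as a multiset, a chain $\alpha,q_w\alpha,\dots,q_w^{d-1-i}\alpha$.

Fix a split place at which $\Pi$ is unramified. Its Satake parameters are algebraic numbers, and by (A4) they have only $s$ distinct absolute values. So they contain no chain with $s+1$ terms. This remains true modulo $l$ for all but finitely many $l$. For such $l$, Chebotarev's theorem gives a place with the same property in $\spl(J)$, for every level $J$. Hence $H^i(J,\overline\Fm_l)_\mm=0$ for all $i<d-s$ and all $J$. The Hochschild--Serre spectral sequence of a cover trivialising $V_1$ then gives $H^i(J,V_1)_\mm=0$ for $i<d-s$. So $H^j(J,V)_\mm$ is torsion free for $j\leq d-s$.
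\end{proof}

\rem The level has to change away from $l$, even under the hypotheses of \cite[\S3.3]{boyer}. Take $\xi$ and $\Pi$ trivial, and fix $I$. Choose a prime $l\equiv1\bmod d$ which is unramified in $F$ and prime to the torsion of $H^*(X_I(\Cm),\Zm)$. There is a place $v\in\spl(I)$ such that $q_v$ has order $d$ modulo $l$. Those hypotheses then hold, but there is no $l$-torsion at level $I$. When $d=2$, the varieties are curves, so their cohomology with trivial coefficients is torsion free at every level.

\end{document}
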